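# The limit law of the geometric entanglement of a random boson state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedland and Kemp proved a high-probability lower bound for the geometric entanglement of a Haar-random state in $S^m(\mathbb C^n)$, for fixed $n$ and large $m$. We determine its limit distribution. After an explicit centering and scaling, the limit is the Gumbel law whenever $n\ge2$, $m\ge 3$ and $n+m\to\infty$, with no relation imposed between $n$ and $m$. We also find the asymptotic mean and variance, and tail probabilities up to a factor $1+o(1)$.

## 1. Introduction

Let $\Psi$ be a Haar-random unit vector in $S^m(\mathbb C^n)$, a space of dimension $d=\binom{m+n-1}{m}$. By Banach's theorem, its largest overlap with a product state is $\|\Psi\|_\infty=\max_{\|x\|=1}|\langle\Psi,x^{\otimes m}\rangle|$. Its geometric entanglement is
$$E(\Psi)=-2\log_2\|\Psi\|_\infty=\log_2 d-\log_2Y,\qquad Y:=d\,\|\Psi\|_\infty^2 .$$
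Logarithms without a subscript are natural.

### Previous results

Friedland and Kemp [FK] proved that $Y\geq1$ always. Their main theorem says that, for fixed $n$ and large $m$,
$$\mathbb P(Y\le 2n^3\log_2d)\ge1-d^{-n^3}.\tag{1}$$
The strongest other results I know are the following.

* For fixed $n$, Feng and Zelditch [FZ1] showed that $Y=(1+o(1))(n-1)\log m$ in probability. This determines $E(\Psi)$ up to $o(1)$.
* Kozhasov and Tonelli-Cueto [KT] obtained upper bounds of order $n\log m$ for $Y$, for all $n\geq 2$ and $m\ge3$.
* Dartois and McKenna [DM] obtained sharper upper bounds on the expected spectral norm, as $m\to\infty$ or $n\to\infty$. Their moment method also covers non-Gaussian models.
* For $m=3$ and $n\to\infty$, Majumder and Sasakura [MS] computed the leading constant from a signed first moment. It agrees with the numerics of [FLN].
* For *real* symmetric tensors, with $m$ fixed and $n\to\infty$, the problem is that of the spherical $m$-spin ground state. The leading constant $E_0(m)$ was determined in [ABČ, Su], and Subag and Zeitouni [SZ] proved Gumbel fluctuations. Non-asymptotic tail bounds for the real model appear in [ADD].

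### New results

Throughout, $n\ge2$, $m\ge3$, and
$$N=n-1,\qquad k=m-1,\qquad \theta=k/m,\qquad \omega_N=N^Ne^{-N}/N!.$$
For $\tau>4\theta$, define $q=q(\tau)\in(0,1)$ by $\tau=\theta(1+q)^2/q$, and put
$$\Sigma(\tau)=1+\log k+q-\log q-\tau,\qquad c(\tau)=1-\frac{q}{\theta(1+q)},\qquad h(\tau)=\frac1{\sqrt{(1+q)^3(1-q)}}.$$
The function $\Sigma$ has a unique zero $\tau_m$ (Section 2). Set
$$c_m=c(\tau_m),\qquad \beta=N\tau_m+\frac1{c_m}\log\frac{\omega_Nh(\tau_m)}{c_m},\qquad \Lambda(t)=\omega_N\frac{h(t/N)}{c(t/N)}e^{N\Sigma(t/N)},$$
with $\Lambda(t)=\infty$ for $t\le4\theta N$. We will see that $\frac14\le c_m\le1$ and $\beta\asymp N\log m=o(\sqrt d)$.

**Theorem 1.** *Along every sequence of pairs $(n,m)$ with $n\geq2$, $m\geq3$ and $n+m\to\infty$, the following hold.*

*(a) For every $s\in\mathbb R$,*
$$\mathbb P\Big(E(\Psi)\ge\log_2d-\log_2\big(\beta+s/c_m\big)\Big)\longrightarrow e^{-e^{-s}}.$$

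*(b) With $\gamma_{\rm E}$ denoting Euler's constant,*
$$\mathbb E\,E(\Psi)=\log_2\frac d\beta-\frac{\gamma_{\rm E}+o(1)}{c_m\beta\log2},\qquad \operatorname{Var}E(\Psi)=\frac{\pi^2/6+o(1)}{(c_m\beta\log 2)^2}.$$

*(c) For every sequence $0<t=o(\sqrt d)$,*
$$\mathbb P\big(E(\Psi)<\log_2d-\log_2t\big)=(1+o(1))\big(1-e^{-\Lambda(t)}\big).$$

Substituting (3) below and Stirling's formula gives two special cases.

**Fixed $n$.** Here $\Lambda(t)\sim d\,t^{n-1}e^{-t}$ as $m,t\to\infty$, and
$$Y-\log d-(n-1)\log\log d\ \Longrightarrow\ \text{standard Gumbel}.$$
For fixed $\alpha>0$, the level that $Y$ exceeds with probability $d^{-\alpha}$ is
$$(1+\alpha)\log d+(n-1)\log\big((1+\alpha)\log d\big)+o(1).$$
Taking $\alpha=n^3$ gives the optimal form of (1).

**Fixed $m$.** Here $Y=n\tau_m-\frac{\log n}{2c_m}+O(1)$ in probability, and so
$$n^{(m-1)/2}\|\Psi\|_\infty\to\sqrt{m!\,\tau_m}.$$
The function $\frac12\Sigma(u^2)$ is the complexity function of [ABČ] at $-u$. Hence $\sqrt{\tau_m}=E_0(m)$; for example, $\sqrt{\tau_3}\approx1.657$.

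To my knowledge, no limit law for $E(\Psi)$ with $m\geq 3$ was previously known in any regime. The known Gumbel law for the real model [SZ] requires $m$ to be fixed.

We also record a bound with no asymptotic error term.

**Proposition 2.** *For all $n\geq2$, $m\geq 3$ and $0<u<1$,*
$$\mathbb P(\|\Psi\|_\infty^2>u)\le m^{n-1}\sum_{j=0}^{n-1}\binom{d-1}{j}u^j(1-u)^{d-1-j}.$$

### Method

We use the Kac–Rice formula for critical points of holomorphic sections, as in [DSZ, FZ2]. The study of pairs of high critical points follows Subag [Su], and the same two-point exponent appears here. Inequality (15) bounds it for all $m$ at once.

The passage to the Gumbel law differs from that in [SZ]. We show that planting a local maximum at one point hardly changes the maximum elsewhere. This gives an approximate differential equation for the distribution function. The main tool in this step is the irreducibility of $S^m(\mathbb C^n)$, which [FK] used to prove $Y\ge1$.

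The letter $C$ denotes constants independent of $n$ and $m$. Asymptotic statements refer to an arbitrary sequence as in Theorem 1, and estimates are asserted sufficiently far along that sequence.

## 2. The constants

Put
$$c_*=\frac{k-1}{2k}\ge\frac14,\qquad \tau_*=\frac{\log k}{c_*}.$$
Differentiation gives $\Sigma'=-c$, and $c_*<c<1$. Moreover,
$$\Sigma(4\theta+)=\log k-2\,\frac{k-1}{k+1}=c_*(\tau_*-4\theta)>0 .$$
Thus $\Sigma$ has a unique zero, and
$$4\theta<\tau_m<\tau_*.\tag2$$
We have $\tau_m\ge\log k$ and $1/q=\tau/\theta-2-q$. So as $m\to\infty$, $\tau_m=1+\log m+\log\tau_m+o(1)$, which gives
$$\tau_m=\log m+\log\log m+1+o(1).\tag3$$
Since $\tau_*\sim2\log m$, (2) and (3) yield an absolute constant $\varepsilon\in(0,\frac12)$ with
$$4\theta(1+2\varepsilon)\le\tau_m\le(1-2\varepsilon)\tau_*\qquad\text{for all }m\ge3 .$$
In particular $\beta=N\tau_m+O(\log(N+1))$, and so $\beta\sim N\tau_m\asymp N\log m\to\infty$. Also $d=\prod_{j=1}^m(1+N/j)\ge N^3(m+1)/24$, whence
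$$\beta^2/d\to0.\tag4$$

Call a sequence of levels $t$ *admissible* if $t-\beta$ is bounded below, and *central* if $t-\beta$ is bounded. Then
$$t\ge4\theta(1+\varepsilon)N\ \ \text{if $t$ is admissible},\qquad t\le(1-\varepsilon)\tau_*N\ \ \text{if $t$ is central}.\tag5$$
An asymptotic statement proved for all admissible sequences holds uniformly on $[\beta-B,\infty)$ for each fixed $B$. The same applies to central sequences and $[\beta-B,\beta+B]$. Constants may depend on $B$.

On $\tau\geq4\theta(1+\varepsilon)$, the number $q$ is bounded away from $1$, and
$$|q'(\tau)|+|\Sigma''(\tau)|\le C\tau^{-2}.\tag6$$

## 3. An exact formula for the density of the maximum

Identify $S^m(\mathbb C^n)$ with the space $\mathcal H$ of homogeneous polynomials of degree $m$ in $x_0,\dots,x_N$, with orthonormal basis $\binom m\alpha^{1/2}x^\alpha$. Then $\|\cdot\|_\infty$ is the supremum norm on the unit sphere.

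Let $f$ be a standard complex Gaussian vector in $\mathcal H$, so that $\mathbb Ef(x)\overline{f(y)}=\langle x,y\rangle^m$. We may take $\Psi=f/\|f\|_2$. Then
$$M:=\|f\|_\infty^2=RY,\qquad R:=\|f\|_2^2/d,$$
where $R$ is independent of $Y$, and $dR$ has the Gamma$(d)$ law. Write $F(t)=\mathbb P(M\le t)$ and $\bar F=1-F$. We view $|f|$ as a function on $\mathbb{CP}^N$, whose invariant probability measure is denoted by $\mu$.

For a unit vector $y$, the polynomial $K_y=\langle\cdot,y\rangle^m$ has norm one, and $\|f\|_\infty=\max_y\operatorname{Re}\langle f,K_y\rangle$. A norm is differentiable almost everywhere, and at a point of differentiability every maximizing $K_y$ equals the gradient. Hence $|f|$ almost surely has a unique maximizer $y_*\in\mathbb{CP}^N$. By unitary invariance, $y_*$ has law $\mu$.

Given a unit vector $y$ and an orthonormal basis $u_1,\dots,u_N$ of $y^\perp$, expand
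$$f\Big(y+\sum z_ju_j\Big)=a_y+\sqrt m\;b_y^Tz+\tfrac12\sqrt{mk}\;z^TA_yz+O(|z|^3),$$
with $A_y$ symmetric. The entries of $a_y$, $b_y$ and the upper triangle of $A_y$ are independent centered complex Gaussians. They have variance $1$, except that the diagonal entries of $A_y$ have variance $2$. Write $A^{(l)}$ for an $l\times l$ matrix of this kind, and define
$$\Phi_t(A)=\det(t-\theta AA^*)\,\mathbf 1\{\theta\|A\|^2\le t\}.$$
The empty determinant equals $1$.

In these coordinates, $|f|^2$ is the squared modulus of the expansion divided by $(1+|z|^2)^m$. Its local maxima are therefore zeros of the covariant derivative $y\mapsto b_y$. At such a zero, the differential of $b$ is $z\mapsto\sqrt kA_yz-\sqrt m\,a_y\bar z$.

By the Takagi factorization $A_y=U\operatorname{diag}(\sigma_i)U^T$, the absolute Jacobian is $m^N|\det(|a_y|^2-\theta A_yA_y^*)|$. A nondegenerate zero is a local maximum exactly when $\theta\|A_y\|^2<|a_y|^2$. The volume of $\mathbb{CP}^N$ is $\pi^N/N!$.

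The Kac–Rice formula [AW, Ch. 6] now takes the following form. Let $\tilde f$ be a Gaussian vector in $\mathcal H$, possibly non-centered. Suppose that $b_y(\tilde f)$ has a nondegenerate density $p_y$ for all $y$ in an open set $O$. Then almost surely all zeros of $b$ in $O$ are nondegenerate, and for Borel $\chi\ge0$,
$$\mathbb E\sum_{\substack{y\in O\\ \text{local max of }|\tilde f|}}\chi(y,\tilde f)=\frac{(\pi m)^N}{N!}\int_O\mathbb E\big[\Phi_{|a_y|^2}(A_y)\,\chi(y,\tilde f)\,\big|\,b_y=0\big]\,p_y(0)\,d\mu(y).\tag7$$
In this finite-dimensional setting (7) is an identity of measures given by the coarea formula, so $\chi$ need not be continuous.

Let $g$ be obtained from $f$ by deleting the $n$ monomials $x_0^{m-1}x_j$, $0\le j\le N$. The matrix $A:=A_{e_0}$ is a function of $g$. Define
$$f_t=\sqrt t\,x_0^m+g,\qquad \mathcal E_t=\{\|f_t\|_\infty^2\le t\}.$$
Thus $f_t$ has the law of $f$ conditioned on $a_{e_0}=\sqrt t$ and $b_{e_0}=0$.

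Apply (7) to $f$, with $\chi$ selecting the global maximum and restricting its value. Since $|a_{e_0}|^2$ is standard exponential and the law of $g$ is phase invariant, $M$ has the density
$$p(t)=\frac{m^N}{N!}e^{-t}\,\mathbb E\big[\Phi_t(A)\mathbf 1_{\mathcal E_t}\big]\ \le\ \lambda(t):=\frac{m^N}{N!}e^{-t}\,\mathbb E\Phi_t(A).\tag8$$
By the triangle inequality, the events $\mathcal E_t$ increase with $t$. So does $\Phi_t(A)$. Thus $e^tp(t)$ is nondecreasing, which gives
$$p\le\bar F\le1,\qquad \bar F(t+s)\ge e^{-s}\bar F(t)\quad(s,t\ge0).\tag9$$

**Proof of Proposition 2.** Use (7) with $\chi=\mathbf 1\{|f(y)|^2>u\|f\|_2^2\}$ and the bound $\Phi_t\le t^N$. The probability in question is at most
$$m^N\int_0^\infty\frac{t^Ne^{-t}}{N!}\,\mathbb P\Big(\frac t{t+\|g\|_2^2}>u\Big)\,dt .$$
Since $\|g\|_2^2$ has the Gamma$(d-n)$ law, the integral is the tail at $u$ of the Beta$(n,d-n)$ law. That tail is the stated binomial sum. ∎

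## 4. The determinant

Put $\eta=\varepsilon/4$.

**Lemma 3.** *For admissible $t$:*

1. $\mathbb P\big(\theta\|A\|^2>(1-\eta)t\big)\to0$;
2. $\mathbb E[\Phi_t(A)^2]\le C(\mathbb E\Phi_t(A))^2$;
3. $\lambda(t)\sim\omega_Nh(t/N)e^{N\Sigma(t/N)}$;
4. $t\,\mathbb E\Phi_t(A^{(N-1)})\le C\,\mathbb E\Phi_t(A)$.

*Proof.* Let $l\in\{N-1,N\}$. The density of $A^{(l)}$ is proportional to $e^{-\operatorname{tr}AA^*/2}$. By the Jacobian of the Takagi factorization [Hua, Ch. III], its singular values have density proportional to
$$\prod_{i<j}|\sigma_i^2-\sigma_j^2|\prod_i\sigma_ie^{-\sigma_i^2/2}.$$
This is also the singular value density of a real $l\times(l+1)$ matrix $X$ with independent standard normal entries. We may therefore work with $X$.

By [DS, Thm. II.13], $\mathbb P(\|X\|>\sqrt l+\sqrt{l+1}+s)\le e^{-s^2/2}$. By (5),
$$\sqrt l+\sqrt{l+1}\le1+\sqrt{t/(\theta(1+\varepsilon))}.$$
Since $t\to\infty$ and $1-\eta>(1+\varepsilon)^{-1}$, the event $\mathcal B=\{\theta\|X\|^2>(1-\eta)t\}$ has probability $o(1)$. This proves part 1.

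Define
$$\Delta_l=\prod_i(t-\theta\sigma_i^2),\qquad \tilde\Delta_l=\prod_i\max\big(|t-\theta\sigma_i^2|,\eta t\big).$$
The logarithm of each factor of $\tilde\Delta_l$ is $3/(\eta\sqrt t)$-Lipschitz in $\sigma_i$. The vector of singular values is $1$-Lipschitz in $X$ for the Frobenius norm. So $\log\tilde\Delta_l$ has Lipschitz constant at most $3\sqrt{N}/(\eta\sqrt t)\le C$. Gaussian concentration [BLM, Thm. 5.5] and Jensen's inequality give
$$\mathbb E[\tilde\Delta_l^2]\le Ce^{2\mathbb E\log\tilde\Delta_l}\le C(\mathbb E\tilde\Delta_l)^2 .$$
By Cauchy–Schwarz, $\mathbb E[\tilde\Delta_l\mathbf 1_{\mathcal B}]=o(\mathbb E\tilde\Delta_l)$. Both $\Phi_t$ and $\Delta_l$ are bounded in modulus by $\tilde\Delta_l$, and both equal it off $\mathcal B$. Therefore
$$\mathbb E\Phi_t(A^{(l)})\sim\mathbb E\tilde\Delta_l\sim\mathbb E\Delta_l,$$
and part 2 follows.

Put $\xi=t/\theta=N(1+q)^2/q$, where $q=q(t/N)$. A $j\times j$ minor of $X$ has second moment $j!$, so the Cauchy–Binet formula gives
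$$\theta^{-l}\,\mathbb E\Delta_l=\sum_{j=0}^l(-1)^j\binom lj\binom{l+1}jj!\,\xi^{l-j}=l!\,[z^l]\,\frac{e^{\xi z/(1+z)}}{(1+z)^2}.$$
Cauchy's formula on $|z|=q$ yields, for $j=0,1$,
$$\mathbb E\Delta_{N-j}=\theta^{N-j}(N-j)!\,q^{j-N}e^{N(1+q)}J_j,\qquad J_j=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{ij\phi}e^{NH(\phi)}}{(1+qe^{i\phi})^2}\,d\phi,$$
where
$$H(\phi)=\frac{(1+q)^2e^{i\phi}}{1+qe^{i\phi}}-(1+q)-i\phi .$$
Since $q$ is bounded away from $1$, we have, uniformly in $q$,
$$H(\phi)=-\frac{1-q}{1+q}\,\frac{\phi^2}2+O(|\phi|^3),\qquad \operatorname{Re}H(\phi)=-\frac{(1-q^2)(1-\cos\phi)}{|1+qe^{i\phi}|^2}\le-\frac{\phi^2}C .$$
Thus $|J_1|\le CN^{-1/2}\le C\omega_N$.

We claim that $J_0\sim\omega_Nh(t/N)$. By passing to subsequences, it suffices to treat two cases.

* If $N\to\infty$, rescale $\phi$ by $\sqrt N$. Dominated convergence gives $J_0\sim h(t/N)/\sqrt{2\pi N}$, and $\omega_N\sim1/\sqrt{2\pi N}$.
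* If $N$ is constant, then $q\to0$ and $h\to1$. The integral $J_0$ tends to its value at $q=0$, which is $\omega_N$.

Now $\lambda(t)\sim e^{N\Sigma(t/N)}J_0$, which proves part 3. Finally, $t\,\mathbb E\Delta_{N-1}/\mathbb E\Delta_N=(1+q)^2J_1/J_0\le C$, which proves part 4. ∎

Expand $\Sigma$ at $\tau_m$. For central $t$, (6) gives
$$N\Sigma(t/N)=-c_m(t-N\tau_m)+O\Big(\frac{\log^2(N+1)}{N\log^2m}\Big),\qquad q(t/N)-q(\tau_m)\to0 .$$
The error term tends to $0$. By the definition of $\beta$, locally uniformly in $s$,
$$\lambda(\beta+s/c_m)\sim c_me^{-s},\qquad\Lambda(\beta+s/c_m)\to e^{-s}.\tag{10}$$
Since $\Sigma'\le-c_*$, Lemma 3(3) and (8) also give
$$\lambda(t')\le C\lambda(t)e^{-c_*(t'-t)}\quad(t'\ge t,\ t\text{ admissible}),\qquad \bar F(\beta+s)\le Ce^{-s/4}\quad(s\ge0).\tag{11}$$

## 5. Two consequences of unitary invariance

The group $U(n)$ acts irreducibly on $\mathcal H$. By Schur's lemma, the orthogonal projection $P$ onto any complex subspace satisfies
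$$\int_{U(n)}U^{-1}PU\,dU=\frac{\operatorname{rank}P}{d}\,I.\tag{12}$$
The next lemma is a continuous analogue of the variance inequality for symmetric statistics in [DKS].

**Lemma 4.** *If $\varphi(f)$ is square integrable and $\varphi$ is $U(n)$-invariant, then*
$$\operatorname{Var}\big(\mathbb E[\varphi(f)\mid Pf]\big)\le\frac{\operatorname{rank}P}d\operatorname{Var}\varphi(f).$$

*Proof.* Regard $\mathcal H$ as a real Hilbert space. The Wiener chaos decomposition [J, Ch. 4] represents $\varphi-\mathbb E\varphi$ isometrically by a sequence of symmetric tensors $\varphi_j\in\mathcal H^{\otimes j}$, $j\ge1$. Conditioning on $Pf$ acts as $P^{\otimes j}$, and invariance means $U^{\otimes j}\varphi_j=\varphi_j$. For every $U$,
$$\|P^{\otimes j}\varphi_j\|^2\le\langle\varphi_j,(P\otimes I^{\otimes(j-1)})\varphi_j\rangle=\langle\varphi_j,(U^{-1}PU\otimes I^{\otimes(j-1)})\varphi_j\rangle .$$
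Average over $U$ using (12), and sum over $j$. ∎

**Lemma 5.** *Both $\|g\|_\infty$ and $|g(y_*)|$ differ from $\sqrt M$ by $o(\beta^{-1/2})$ in $L^1$.*

*Proof.* Write $g=f-Pf$, where $P$ has rank $n$. Let $K$ be the gradient of $\|\cdot\|_\infty$ at $f$. It equals $K_y$ for a unit vector $y$ representing $y_*$. The law of the pair $(f,K)$ is $U(n)$-invariant, so (12) gives
$$\mathbb E\|PK\|_2^2=\frac nd,\qquad \mathbb E\operatorname{Re}\langle Pf,K\rangle=\frac nd\,\mathbb E\sqrt M .$$
Using Jensen's inequality for the last step,
$$Z_1:=\operatorname{Re}\langle g,K\rangle\ \le\ |g(y_*)|\ \le\ \|g\|_\infty\ \le\ \mathbb E[\sqrt M\mid g]=:Z_2 .$$
By (11), $\mathbb E(Z_2-Z_1)=\frac nd\mathbb E\sqrt M\le Cn\sqrt\beta/d$. The Gaussian Poincaré inequality in the variable $Pf$ gives
$$\mathbb E(\sqrt M-Z_2)^2\le\mathbb E\|PK\|_2^2=n/d.$$
So both $L^1$ distances are at most $Cn\sqrt\beta/d+\sqrt{n/d}$. This is $o(\beta^{-1/2})$ by (4), since $n\le C\beta$. ∎

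## 6. A planted maximum has no competitor nearby

Put $\ell(y)=-\log(1-|y_0|^2)$, which is large when $y$ is close to $e_0$. Under $\mu$, the variable $\ell$ has density $Ne^{-N\ell}$.

**Proposition 6.** *Let $t$ be central and let $L>0$ be fixed. The probability that $|f_t|^2$ has a local maximum $y$ with value greater than $t$ and $\ell(y)>L/N$ is at most $Ce^{-\varepsilon L/3}+o(1)$. The constant $C$ does not depend on $L$.*

*Proof.* Let $\rho(y)$ be the intensity, with respect to $\mu$, of local maxima of $|f_t|^2$ with value greater than $t$, on the set $0<|y_0|<1$. By symmetry it suffices to consider $y=re_0+\sigma e_1$, with $0<r<1$ and $\sigma=\sqrt{1-r^2}$. Set
$$w=r^{k-1},\qquad S=1+r^2+\dots+r^{2(k-1)}=\frac{1-r^{2k}}{\sigma^2}.$$
Then $1<S<k$, and $S>kw$ by the AM–GM inequality.

**Step 1: the two-point density.** Use the frame $e_1,\dots,e_N$ at $e_0$, and the frame $u_1,e_2,\dots,e_N$ at $y$, where $u_1=\sigma e_0-re_1$. Denote the expansion coefficients of $f$ at these two points by $(a,b,A)$ and $(a',b',A')$.

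Sorting monomials by their degrees in $x_2,\dots,x_N$ shows that the following objects are mutually independent:

* the vector $(a,a',b_1,b_1')$;
* the pairs $(b_j,b_j')$ for $j\ge2$, each with correlation $r^k$;
* the block $A''=(A'_{ij})_{i,j\ge2}$, which has the law of $A^{(N-1)}$.

The covariances of the first vector are read off from
$$\langle e_0+ze_1,\,y+z'u_1\rangle^m=(r+\sigma z+\sigma\bar z'-rz\bar z')^m.$$
Put $a_\pm=(a\pm a')/\sqrt2$ and $b_\pm=(b_1\pm b_1')/\sqrt2$. The pairs $(a_+,b_+)$ and $(a_-,b_-)$ are independent, with covariance matrices
$$\begin{pmatrix}1\pm r^m&\pm\sqrt m\,r^k\sigma\\ \pm\sqrt m\,r^k\sigma&v_\pm\end{pmatrix},\qquad v_\pm=1\pm(kw\sigma^2-r^m).$$
Their determinants are
$$D_\pm=1-r^{2k}\pm kw\sigma^2=\sigma^2(S\pm kw)>0.$$
Define
$$\gamma=1-\frac{v_+}{D_+}=\frac{r^m-r^{2k}}{D_+}\geq0,\qquad\kappa=\frac{v_-}{D_-}-\frac{v_+}{D_+}.$$
Since $v_--D_-=r^m+r^{2k}$, we have $1+\kappa\ge v_-/D_->1$.

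At $b_1=b_1'=0$, the density of $(a,a',b_1,b_1')$ equals
$$\frac{\exp\big(-(1-\gamma)(|a|^2+|a'|^2)-\kappa|a_-|^2\big)}{\pi^4D_+D_-}.$$
Write $t'=|a'|^2$. Given $a=\sqrt t$ and $b=0$, the conditional density of $(a',b')$ at $b'=0$ is therefore
$$\frac{\exp\big(-t'+\gamma(t+t')-\frac\kappa2|a'-\sqrt t|^2\big)}{\pi^{N+1}D_+D_-(1-r^{2k})^{N-1}}.\tag{13}$$

**Step 2: two elementary inequalities.** Put $\zeta=r^{k/2}$. Since $k\ge2$, convexity of $\sinh$ on $[0,\infty)$ gives $k(r^{-1}-r)\le2(\zeta^{-1}-\zeta)$. Hence $kw\sigma^2\le2(\zeta-\zeta^3)<\frac45$, and so
$$v_-\ge\tfrac15 .\tag{14}$$
Next, $S-1=r^2(1-w^2)/\sigma^2$. Applying AM–GM to both factors of the denominator below, and then convexity of $\sinh$, we get
$$\gamma=\frac{w(S-1)}{(1+w)(S+kw)}\le\frac{S-1}{4\sqrt{Sk}}=\frac{\sinh(\frac12\log S)}{2\sqrt k}\le\frac{\log S}{\log k}\cdot\frac{k-1}{4k}=\frac{\log S}{2\tau_*}.\tag{15}$$
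In particular $\gamma\le c_*/2$. By (5), we also have $e^{2\gamma t}\le S^{(1-\varepsilon)N}$.

**Step 3: the intensity.** If $\Phi_{t'}(A')>0$, then it is the determinant of the positive definite matrix
$$\begin{pmatrix}\sqrt{t'}\,I&\sqrt\theta A'\\ \sqrt\theta A'^*&\sqrt{t'}\,I\end{pmatrix}.$$
Fischer's inequality, for the index set $\{1,N+1\}$ and its complement, gives $\Phi_{t'}(A')\le t'\Phi_{t'}(A'')$. Combining (7), (13), the independence of $A''$ and Lemma 3(4), we obtain
$$\rho(y)\le\frac{C}{D_+D_-(1-r^{2k})^{N-1}}\int_{|a'|^2>t}\lambda(t')\,e^{\gamma(t+t')}e^{-\frac\kappa2|a'-\sqrt t|^2}\,\frac{d^2a'}\pi .$$
By (10), (11) and Step 2,
$$\lambda(t')e^{\gamma(t+t')}\le CS^{(1-\varepsilon)N}e^{-(t'-t)/8}.$$
Dropping either exponential factor in turn, and using (14),
$$\int_{|a'|^2>t}e^{-(t'-t)/8}e^{-\frac\kappa2|a'-\sqrt t|^2}\frac{d^2a'}\pi\le\min\Big(8,\frac2\kappa\Big)\le\frac{10}{1+\kappa}\le50D_- .$$
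Since $D_+\ge1-r^{2k}=Se^{-\ell(y)}$, it follows that
$$\rho(y)\le Ce^{N\ell(y)}S^{-\varepsilon N}.\tag{16}$$

**Step 4: integration.** Since $S\ge kr^{2(k-1)}$,
$$\frac1S=\sigma^2+\frac{r^{2k}}S\le\frac1k+\Big(1-\frac1k\Big)e^{-\ell}.$$
The negative logarithm of the right side is concave and increasing in $\ell$, and vanishes at $0$. At $\ell=\log k$ it equals $\log\frac{k^2}{2k-1}\ge\frac13\log k$. Thus
$$\log S\ge\tfrac13\min(\ell,\log k).$$
Let $\alpha_0=\eta/(24m^2)$ and $\ell_0=-2\log\sin\alpha_0\le C\log k$. By (16), the expected number of the local maxima in question with $L/N<\ell<\ell_0$ is at most
$$CN\int_{L/N}^\infty e^{-\varepsilon N\ell/3}\,d\ell+CN\ell_0\,k^{-\varepsilon N/3}\le Ce^{-\varepsilon L/3}+o(1),$$
because $N\log k\to\infty$.

**Step 5: the region $\ell\ge\ell_0$.** By Lemma 3(1), Lemma 5 and (11), with probability $1-o(1)$ we have
$$\theta\|A\|^2\le(1-\eta)t,\qquad\|f_t\|_\infty\le\sqrt t+\|g\|_\infty\le3\sqrt t .$$
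Assume these bounds. For a unit vector $u\perp e_0$, let $T(\alpha)=|f_t(e_0\cos\alpha+u\sin\alpha)|^2$. This is a trigonometric polynomial of degree at most $2m$, with
$$T(0)=t,\qquad T'(0)=0,\qquad \tfrac12T''(0)=-m\big(t-\sqrt{\theta t}\operatorname{Re}u^TAu\big)\le-\tfrac12\eta mt.$$
Bernstein's inequality gives $|T'''|\le(2m)^3\cdot9t$. Hence, for $0\le\alpha\le\alpha_0$,
$$T(\alpha)\le t-\tfrac12\eta mt\alpha^2+12m^3t\alpha^3\le t .$$
So $|f_t|^2\le t$ on the whole region $\ell\ge\ell_0$. ∎

## 7. The law of the Gaussian maximum

**Lemma 7.** *For central $t$, we have $\mathbb P(\mathcal E_t\,\triangle\,\{M\le t\})\to0$.*

*Proof.* Fix $L>0$ and let $\Omega=\{\ell\le L/N\}$. On $\Omega$ we have $|y_0|^2\le\min(L/N,1-e^{-L})$. Since $m\ge3$,
$$\sqrt t\,\sup_\Omega|f_t-g|\le CN\log m\,(L/N)^{3/2}(1-e^{-L})^{(m-3)/2}\to0 .$$
Together with Lemma 5, this gives a deterministic sequence $\delta=o(t^{-1/2})$ such that, with probability $1-o(1)$,
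$$\sup_\Omega|f_t-g|+\big|\|g\|_\infty-\sqrt M\big|+\big||g(y_*)|-\sqrt M\big|\le\delta .$$
Assume this inequality. Assume also that $y_*\in\Omega$, which fails with probability $e^{-L}$, and that the event in Proposition 6 does not occur.

* If $\mathcal E_t$ holds and $M>t$, then $\sqrt t<\sqrt M\le|f_t(y_*)|+\delta\le\sqrt t+\delta$.
* If $\mathcal E_t$ fails and $M\le t$, then every global maximizer of $|f_t|$ lies in $\Omega$. Hence $\sqrt M\le\sqrt t<\|f_t\|_\infty\le\sqrt M+\delta$.

In both cases $|\sqrt M-\sqrt t|\le\delta$. This confines $M$ to an interval of length $4\delta\sqrt t=o(1)$, which has probability $o(1)$ by (9). The probability in the lemma thus has limit superior at most $e^{-L}+Ce^{-\varepsilon L/3}$. Let $L\to\infty$. ∎

**Proposition 8.** *We have $F(\beta+s/c_m)\to e^{-e^{-s}}$ for all $s$. Moreover, $\bar F(t)\sim1-e^{-\Lambda(t)}$ for every sequence $t>0$.*

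*Proof.* Put $W_t=\Phi_t(A)/\mathbb E\Phi_t(A)$. By (8),
$$p(t)=\lambda(t)\,\mathbb E[W_t\mathbf 1_{\mathcal E_t}].$$
For admissible $t$, Lemma 3(2) gives $\mathbb EW_t^2\le C$.

Let $t$ be central. Lemma 7 and Cauchy–Schwarz give
$$\mathbb E[W_t\mathbf 1_{\mathcal E_t}]=\mathbb E[W_t\mathbf 1_{M\le t}]+o(1).$$
The variable $W_t$ has mean one and depends only on a projection of $f$ of rank $N(N+1)/2$. The variable $\mathbf 1_{M\le t}$ is unitarily invariant. By Lemma 4, Cauchy–Schwarz and (4),
$$\big|\mathbb E[W_t\mathbf 1_{M\le t}]-F(t)\big|\le CN/\sqrt d\to0 .$$
Thus $p(t)=\lambda(t)(F(t)+o(1))$.

By (10), the absolutely continuous function $G(s)=F(\beta+s/c_m)$ satisfies
$$G'(s)=e^{-s}G(s)+o(1)$$
almost everywhere, uniformly on compact sets. Hence, for fixed $s$ and $s'$,
$$G(s)e^{e^{-s}}-G(s')e^{e^{-s'}}\to0 .$$
By (11), $1-G(s')\le Ce^{-s'/4}$ for $s'\ge0$, with $C$ independent of $s'$. Letting $s'\to\infty$ proves the first assertion.

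For the second, pass to a subsequence on which $c_m(t-\beta)$ has a limit in $[-\infty,\infty]$. If the limit is finite, use the first assertion and (10).

If the limit is $-\infty$, then $\bar F(t)\to1$. Also $\Lambda(t)\ge C^{-1}\Lambda(\beta)e^{(\beta-t)/4}\to\infty$, because $h/c\ge2^{-3/2}$ and $\Sigma'\le-\frac14$.

Suppose the limit is $+\infty$, and fix $s$. The events $\mathcal E_u$ increase with $u$, so Lemma 7 gives
$$\sup_{u\ge t}\Big|1-\frac{p(u)}{\lambda(u)}\Big|\le C\,\mathbb P\big(\mathcal E_{\beta+s/c_m}^{\,c}\big)^{1/2}\to C\big(1-e^{-e^{-s}}\big)^{1/2},$$
with $C$ independent of $s$. Letting $s\to\infty$ shows that $\bar F(t)\sim\int_t^\infty\lambda$.

For fixed $v\geq0$, Lemma 3(3) and (6) give $\lambda(t+v)/\lambda(t)=e^{-c(t/N)v}+o(1)$. By (11) and dominated convergence,
$$\int_t^\infty\lambda\sim\frac{\lambda(t)}{c(t/N)}\sim\Lambda(t)\to0.$$
This completes the proof. ∎

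## 8. Proof of Theorem 1

Recall that $M=RY$, with $R$ and $Y$ independent, $\mathbb ER=1$ and $\operatorname{Var}R=1/d$.

**Parts (c) and (a).** Let $0<t=o(\sqrt d)$. Choose $\delta\to0$ with $\delta t\to0$ and $\delta\sqrt d\to\infty$, so that $\mathbb P(|R-1|>\delta)\to0$. By independence and (9),
$$\mathbb P(Y>t)\,\mathbb P(R\ge1-\delta)\le\bar F(t-\delta t)\le e^{\delta t}\bar F(t).$$

For the reverse inequality, note that $\mathbb P(R\ge1)\to\frac12$. Hence $\mathbb P(Y>u)\le3\bar F(u)$ for all $u$. Using (9) again,
$$\begin{aligned}e^{-\delta t}\bar F(t)\le\bar F(t+\delta t)&\le\mathbb P(Y>t)+3\,\mathbb E\big[\mathbf 1_{R>1+\delta}\bar F(t/R)\big]\\&\le\mathbb P(Y>t)+3\bar F(t)\,\mathbb E\big[\mathbf 1_{R>1+\delta}\,e^{t(R-1)}\big].\end{aligned}$$
The last expectation tends to $0$ by Cauchy–Schwarz, because
$$\mathbb Ee^{2t(R-1)}=e^{-2t}(1-2t/d)^{-d}\to1.$$
Thus $\mathbb P(Y>t)\sim\bar F(t)$, and Proposition 8 gives (c). By (4) we may take $t=\beta+s/c_m$, which gives (a).

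**Part (b).** Put $Z=c_m\beta\log(M/\beta)$. Then
$$E(\Psi)=\log_2\frac d\beta-\frac{Z-c_m\beta\log R}{c_m\beta\log2}.$$
With $\psi$ the digamma function, $\mathbb E\log R=\psi(d)-\log d$ and $\operatorname{Var}\log R=\psi'(d)$. Both are $O(1/d)$, so $\beta\log R\to0$ in $L^2$ by (4).

By Proposition 8, and since $\beta\to\infty$, the variable $Z$ converges in law to the standard Gumbel distribution. That distribution has mean $\gamma_{\rm E}$ and variance $\pi^2/6$. It remains to show that $Z^2$ is uniformly integrable.

Since $Z\le c_m(M-\beta)$, (11) gives $\mathbb P(Z>s)\le Ce^{-s/4}$ for $s\ge0$.

For the lower tail we use the (B)-theorem [CFM]: for a centrally symmetric convex set $Q$, the standard Gaussian measure of $e^sQ$ is a log-concave function of $s$. Taking $Q$ to be the unit ball of $\|\cdot\|_\infty$ shows that $s\mapsto\log\mathbb P(Z\le s)$ is concave. Its values at $0$ and $1$ tend to $-1$ and $-1/e$, so eventually they differ by more than $\frac12$. Concavity then gives $\mathbb P(Z\le s)\le e^{s/2}$ for all $s\le0$.

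Both tails are uniformly exponential, which proves (b). ∎
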